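# Data and Predicate Privacy for Many ρ-Recoverable Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A querier asks for $n$ different functions of a user's finite-valued data, and is entitled to recover each value with probability at least $\rho$. The user randomizes its responses so as to maximize the querier's probability of error in guessing the data or a predicate of it. We characterize this maximum privacy by bounds that do not depend on $n$. For arbitrary data and functions, and responses whose errors are dominated by independent errors, it is determined, up to constants, by the least error of an estimator of sensitivity $O(1/(1-\rho))$ applied to the true function values. For independent, nondegenerate function values and conditionally independent responses, it is within $\epsilon$ of the maximum privacy for a bounded number of the queries. In particular, every symmetric predicate then has asymptotically perfect privacy once $(1-\rho)\log n\to\infty$, and this threshold is optimal.

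## I. Introduction

A user holds data, modeled as a finite-valued random variable (rv) $X$ of known probability mass function (pmf). A querier asks for the values of functions $f_1,\ldots,f_n$ of the data. The user may randomize its responses, but each must be correct with probability at least $\rho$, whatever the data. Subject to this, the user maximizes the querier's probability of error in guessing a predicate $Y=h(X)$, which may be $X$ itself. How much privacy survives when $n$ is large?

Nageswaran and Narayan [1] introduced this problem and solved it for $n=1$. They also bounded data privacy when one function is asked repeatedly. They treated predicates only for a single response, and set aside the "adversarial querier" who asks for different functions. We take up that general problem. Let each function have $k$ values, and call $f_1(X),\ldots,f_n(X)$ the *answers*.

Our first result holds for every pmf, every list of functions and every predicate. It allows dependent responses, provided their errors are dominated by independent errors of probability $1-\rho$. The resulting maximum privacy $\pi^*(\rho)$ satisfies
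$$\sigma\Big(\frac{6k}{1-\rho}\Big)\ \le\ \pi^*(\rho)\ \le\ \inf_{s\ge0}\Big[\sigma(s)+2s\ln\frac1\rho\Big].$$
Here $\sigma(s)$ is the least error of an estimator that sees the true answers but has sensitivity at most $s$. We also show that, at the cost of a factor of about $2k$ in $1-\rho$, the user needs only two passes of conditionally independent noise. This reduction is exact and applies to every loss function.

Our second main result concerns the conditionally independent responses of [1], for answers that are independent and nondegenerate. For every predicate and every $\epsilon>0$, the maximum privacy for all $n$ queries is within $\epsilon$ of that for some $K$ of them, where $K$ does not depend on $n$ or on the predicate. Thus the user can cancel the combined effect of any number of small leaks. For example, if $n$ fair bits must each be released with accuracy $0.99$, the user can drive the error in guessing their majority to $1/2$. Add-noise responses, which are optimal for data privacy with one query, leave it below $0.1$ for large $n$.

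Both results rest on one observation. Fix an estimator for the querier and let the user respond optimally to it. If many single changes of the answers would help the estimator, then slightly more freedom would let the user harm it substantially. The total harm is at most $1$, so the estimator's guaranteed performance has bounded one-sided sensitivity. This is an analogue of the Margulis–Russo formula (see [20]) for worst-case noise.

Later work on function recoverability considers distribution privacy [2], list privacy [3] and Gaussian data [4], in each case for one given function. Guessing probability also measures privacy in [5], [6], under distributional utility constraints. For independent answers and a binary predicate, Marton's coupling [7] yields a release that is independent of $Y$ and alters $O(\sqrt n)$ answers on average. It guarantees nothing for a given answer or data value, and its errors are dependent.

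In differential privacy [8], the composition theorem [9] describes how privacy loss accumulates when each response meets a privacy constraint. Our results are composition theorems under a recoverability constraint. They also connect the two approaches. Differential privacy bounds the effect of each change of the input on the output pmf, while sensitivity bounds the sum of these effects.

Our two response models correspond to Massart noise [10] and to monotone adversaries [11], [12]. For perturbations confined to a ball, optimal error is characterized by optimal transport [13], [14]. Blanc and Valiant [15] equate adaptive and oblivious corruptions of independent samples by subsampling, whereas our reduction allows arbitrary data and changes the noise rate. Functions of low sensitivity are known to be stable at every point under independent noise [16] and to obey a switching lemma [17]. Our converse extends the former fact to adversarial noise. Our second result is related to the "It Ain't Over Till It's Over" theorem [18], and uses Friedgut's junta argument [19].

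Section II gives the model and the basic lemma. Arbitrary functions are treated in Section III and independent answers in Section IV. Section V shows what simpler responses cannot achieve, and Section VI lists what remains open.

## II. Preliminaries

Let $X$ have pmf $P_X$ on a finite set $\mathcal X$. Let $f=(f_1,\ldots,f_n):\mathcal X\to\mathcal Z^n$, where $\mathcal Z=\{0,\ldots,k-1\}$ and $k\ge2$, and let $h:\mathcal X\to\mathcal Y$. Put $A=f(X)$ and $Y=h(X)$. The $f_t$ need not be distinct, and $Y$ need not be a function of $A$. Unless stated otherwise, $0<\rho<1$. We write $\eta=1-\rho$ and $[n]=\{1,\ldots,n\}$. The word $a^{t\to b}$ is $a$ with its $t$th symbol replaced by $b$.

A query response (QR) is a stochastic matrix $W:\mathcal X\to\mathcal Z^n$, with output $Z$.

**Definition 1.** $W$ is an *independent $\rho$-QR* if $W(z|x)=\prod_tW_t(z_t|x)$, with $W_t(f_t(x)|x)\ge\rho$ for all $t$ and $x$. It is of *add-noise* type if each $W_t(\cdot|x)$ depends on $x$ only through $f_t(x)$.

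**Definition 2.** A rv $Z$ is a *$\rho$-copy* of $a\in\mathcal Z^n$ if it can be coupled with a random set $\mathcal E\subseteq[n]$, containing each index independently with probability $\eta$, so that $Z_t=a_t$ for all $t\notin\mathcal E$. We call $W$ a *joint $\rho$-QR* if each $W(\cdot|x)$ is the pmf of a $\rho$-copy of $f(x)$.

A joint $\rho$-QR keeps the guarantees of independent responses. Every increasing event concerning the set of correct responses is at least as likely as when each response is correct independently with probability $\rho$. Joint $\rho$-QRs include the independent ones. They also include all *sequential* schemes, in which each response is correct with probability at least $\rho$ given the data and the earlier responses. Indeed, such a scheme can be run by tossing a fresh coin at each step and answering truthfully on heads.

**Definition 3.** An *estimator* $g$ assigns to each $z\in\mathcal Z^n$ a pmf $(g_y(z))_{y\in\mathcal Y}$. The *privacy* of $W$ is
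$$\Pi(W)=\min_g\big(1-\mathbb E\,g_Y(Z)\big).$$
Its maxima over independent and joint $\rho$-QRs are $\pi(\rho)$ and $\pi^*(\rho)$, respectively. For $J\subseteq[n]$ and $\rho\le1$, let $\pi_J(\rho)$ be the value of $\pi(\rho)$ when only the $f_t$, $t\in J$, are asked.

Thus $\pi_\emptyset=1-\max_yP_Y(y)$ is perfect privacy, and $\pi_J(1)$ is the least error in guessing $Y$ from $A_J$. Since the querier may ignore responses, $\pi(\rho)\le\pi_J(\rho)$. Moving mass at most $\delta$ onto each true answer shows that
$$\pi_J(\rho)-\delta|J|\le\pi_J(\rho+\delta)\le\pi_J(\rho),\qquad 0\le\delta\le\eta.\tag{1}$$

**Definition 4.** The *sensitivity* of an estimator $g$ is
$$s(g)=\max_a\ \sum_{t\in[n]}\sum_{b\in\mathcal Z}\ \frac12\sum_y\big|g_y(a^{t\to b})-g_y(a)\big|.$$
We put $\sigma(s)=\min\{1-\mathbb E\,g_Y(A):s(g)\le s\}$.

For a Boolean function, this is the usual maximum sensitivity. For $\phi:\mathcal Z^n\to\mathbb R$, write
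$$D\phi(a)=\sum_{t,b}|\phi(a^{t\to b})-\phi(a)|,\qquad D^+\phi(a)=\sum_{t,b}\big(\phi(a^{t\to b})-\phi(a)\big)^+.$$

For a compact convex family $\mathcal W$ of QRs, the minimax theorem gives
$$\max_{W\in\mathcal W}\Pi(W)=\min_g\max_{W\in\mathcal W}\big(1-\mathbb E\,g_Y(Z)\big).\tag{2}$$
Hence the user may tailor its responses to the estimator. The joint $\rho$-QRs form a polytope, so (2) applies to them.

All our schemes use the following responses. Fix pmfs $\nu_t$ on $\mathcal Z$ and numbers $\beta,\lambda_t\ge0$, $\theta>0$ with $\beta+\lambda_t+\theta\le1$. For $a,u\in\mathcal Z^n$ and $0\le\gamma\le\theta$, let
$$Q_\gamma(z|a,u)=\prod_t\Big[\beta\,\mathbb 1(z_t=a_t)+(\lambda_t+\gamma)\mathbb 1(z_t=u_t)+(1-\beta-\lambda_t-\gamma)\nu_t(z_t)\Big].\tag{3}$$
Each response is the true answer, a symbol chosen by the user, or pure noise. The value of the user's best choice against $\phi$ is
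$$M_\gamma\phi(a)=\min_u\sum_zQ_\gamma(z|a,u)\phi(z).$$

**Lemma 1.** *The map $\gamma\mapsto M_\gamma\phi(a)$ is continuous, piecewise polynomial and nonincreasing. For all but finitely many $\gamma\in(0,\theta)$,*
$$\sum_{t,b}\nu_t(b)\big(M_\gamma\phi(a^{t\to b})-M_\gamma\phi(a)\big)^+\le-\frac{\partial}{\partial\gamma}M_\gamma\phi(a).\tag{4}$$

*Proof:* The map is a minimum of finitely many polynomials. Fix $\gamma\in(0,\theta)$ at which it is differentiable, and a minimizer $u$. Let $Z\sim Q_\gamma(\cdot|a,u)$ and $c_t(b)=\mathbb E\,\phi(Z^{t\to b})$. Since $u_t$ is optimal and has positive weight, $c_t(u_t)=\min_bc_t(b)$.

The polynomial belonging to $u$ lies above the minimum and touches it at $\gamma$. Their derivatives therefore agree, and
$$-\frac{\partial}{\partial\gamma}M_\gamma\phi(a)=\sum_{t,b}\nu_t(b)\big(c_t(b)-c_t(u_t)\big)\ge0.$$
Using the same $u$ at $a^{t\to b}$ gives
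$$M_\gamma\phi(a^{t\to b})-M_\gamma\phi(a)\le\beta\big(c_t(b)-c_t(a_t)\big)\le c_t(b)-c_t(u_t).$$
Taking positive parts and summing yields (4). ∎

## III. ρ-Privacy for Arbitrary Functions

**Theorem 2.** *For all $n$, $P_X$, $f$ and $h$,*
$$\sigma\Big(\frac{6k}{1-\rho}\Big)\le\pi^*(\rho)\le\inf_{s\ge0}\Big[\sigma(s)+2s\ln\frac1\rho\Big].$$

*Remarks:*

(i) With $s=\epsilon/(2\ln(1/\rho))$, the upper bound is $\sigma(s)+\epsilon$. For $\rho\ge1/2$, both bounds thus involve sensitivity of order $1/(1-\rho)$.

(ii) Consider any sequence of instances with $k$ fixed. Then $\pi_\emptyset-\pi^*(\rho)\to0$ for every $\rho<1$ if and only if $\pi_\emptyset-\sigma(s)\to0$ for every $s$. In words, a predicate can be hidden at every accuracy exactly when no estimator of bounded sensitivity predicts it.

(iii) The user can prepare all $n$ responses in advance. Hence our lower bounds also hold against a querier who selects queries from the list adaptively.

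The converse rests on a comparison of all $\rho$-copies with one add-noise channel $V:\mathcal Z\to\mathcal Z$. This channel marks each symbol other than its input independently with probability $\eta$. It outputs the smallest marked symbol, or its input if none is marked. Thus $V(b|b)=\rho^{k-1}$.

**Lemma 3.** *Let $r_0=\ln(1/\rho)$. For $0\le r\le r_0$, let $\psi_r:\mathcal Z^n\to\mathbb R$ be continuous and piecewise polynomial in $r$. Suppose that, for all but finitely many $r$,*
$$\frac{\partial}{\partial r}\psi_r+D^+\psi_r\le0\quad\text{on }\mathcal Z^n.$$
*If $Z$ is a $\rho$-copy of $a$ and $A'\sim V^n(\cdot|a)$, then $\mathbb E\,\psi_{r_0}(A')\le\mathbb E\,\psi_0(Z)$.*

*Proof:* See Appendix A. ∎

### A. Converse

Let $D\phi\le s$ everywhere, and let $Z$ be a $\rho$-copy of $a$. Apply Lemma 3 to $Z$ with $\psi_r=\phi-sr$, and to the constant copy $a$ with $\psi_r=-\phi-sr$. This gives
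$$\mathbb E\,\phi(Z)\ge\mathbb E\,\phi(A')-sr_0\ge\phi(a)-2sr_0.$$
The same holds for $-\phi$, so
$$|\mathbb E\,\phi(Z)-\phi(a)|\le2s\ln(1/\rho).\tag{5}$$

If $g$ attains $\sigma(s)$, then $Dg_y\le s$ for every $y$. By (5), every joint $\rho$-QR has $\mathbb E\,g_Y(Z)\ge\mathbb E\,g_Y(A)-2s\ln(1/\rho)$. This is the upper bound in Theorem 2.

### B. Achievability

Fix an estimator $g$. By (2), it suffices to find a joint $\rho$-QR and an estimator $\tilde g$ with $s(\tilde g)\le6k/\eta$ and $\mathbb E\,g_Y(Z)\le\mathbb E\,\tilde g_Y(A)$.

In (3), take $\theta=\eta/2$, $\beta=1-\theta$, $\lambda_t=0$ and $\nu_t$ uniform. Let $T_\tau$ be the channel that independently replaces each symbol by a uniform one with probability $1-e^{-\tau}$. We use the same symbol for its averaging operator. Put
$$H_y=\frac1\theta\int_0^\theta M_\gamma g_y\,d\gamma,\qquad G_y=\frac1\theta\int_0^\theta T_\tau H_y\,d\tau.$$

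Given $x$, the user draws $\tau$ and $\gamma$ independently and uniformly from $[0,\theta]$, and draws $A'\sim T_\tau(\cdot|f(x))$. It releases $Z\sim Q_\gamma(\cdot|A',u)$, where $u$ attains $M_\gamma g_{h(x)}(A')$. Given $\tau$, the answers are left alone by both passes independently, each with probability $e^{-\tau}\beta\ge1-2\theta=\rho$. So this is a joint $\rho$-QR, and by construction
$$\mathbb E\,g_Y(Z)=\mathbb E\,G_Y(A).\tag{6}$$

It remains to bound the sensitivity of $G$. Since $Q_0$ does not depend on $u$, we have $\sum_yM_0g_y=1$. Also $0\le H_y\le M_0g_y$. Integrating (4) gives $D^+H_y\le(k/\theta)M_0g_y$. Therefore
$$\sum_yH_y\le1,\qquad\sum_yD^+H_y\le k/\theta.\tag{7}$$

The first pass makes this bound two-sided. Using the same replacements for $a$ and $a^{t\to b}$ shows that $DT_\tau\phi\le T_\tau D\phi$. The generator of $T_\tau$ is
$$\mathcal L\phi(a)=\frac1k\sum_{t,b}\big(\phi(a^{t\to b})-\phi(a)\big),$$
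and $D\phi=2D^+\phi-k\mathcal L\phi$. Hence
$$DG_y\le\frac1\theta\int_0^\theta T_\tau DH_y\,d\tau=\frac2\theta\int_0^\theta T_\tau D^+H_y\,d\tau+\frac k\theta\,(H_y-T_\theta H_y).$$
By (7), $\sum_yDG_y\le3k/\theta=6k/\eta$.

Obtain $\tilde g$ from $G$ by adding the deficit $1-\sum_yG_y\ge0$ to one fixed component. For all $a,a'$,
$$\frac12\sum_y|\tilde g_y(a')-\tilde g_y(a)|\le\sum_y|G_y(a')-G_y(a)|.$$
Thus $s(\tilde g)\le6k/\eta$. Since $\tilde g_y\ge G_y$, (6) completes the proof of Theorem 2. ∎

*Remark:* The converse survives a weaker recoverability requirement. Suppose only that, given $x$, any $j$ responses are all wrong with probability at most $\eta^j$. Fang and Wang [24], using a method of Li [23], proved the following for any random set with this property. If each of its elements is retained independently with probability $q$, the result can be coupled to lie inside a set containing each index independently with probability $q\eta/(1-q+q\eta)$.

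For $q=1/(1+\sqrt\eta)$, the latter probability is $1-q$. So correcting each response with probability $1-q$ produces a $q$-copy of $f(x)$ that is also, given $Z$, a $q$-copy of $Z$. Two uses of (5) bound the privacy by $\sigma(s)+4s\sqrt{1-\rho}$. Remark (ii) therefore holds for this larger class, too.

### C. Two Passes Suffice

A *two-pass QR* with parameter $\theta$ first draws $A'\sim V^n(\cdot|f(x))$. It then chooses $u\in\mathcal Z^n$, possibly at random, according to $(x,A')$. Finally, independently for each $t$, it releases $A'_t$ with probability $1-\theta$ and $u_t$ otherwise.

**Theorem 4.** *Let $\theta=k\ln(1/\rho)<1/2$, and let $U$ be the channel that replaces its input by a uniform symbol with probability $\theta$. Every joint $\rho$-QR, followed by $U^n$, equals a two-pass QR with parameter $\theta$.*

*Remark:* This two-pass QR is a joint $(1-2\theta)$-QR, since $\rho^{k-1}(1-\theta)\ge1-2\theta$. It is a degraded version of the original QR. Hence it is at least as private for every prior and every loss function, including the $L_1$ and $L_2$ losses raised in [1].

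*Proof:* Fix $x$ and let $Z$ be a $\rho$-copy of $f(x)$. In (3), take $\beta=1-\theta$, $\lambda_t=0$ and $\nu_t$ uniform. Then $Q_0$ is $U^n$, and $Q_\theta$ is the second pass. For any $\phi$, Lemma 1 shows that $\psi_r=M_{kr}\phi$ satisfies the hypothesis of Lemma 3. Therefore
$$\mathbb E\,M_\theta\phi(A')\le\mathbb E\,M_0\phi(Z).$$
The left side is the least mean of $\phi$ over the compact convex set of two-pass output pmfs. The right side is the mean of $\phi$ after $Z$ passes through $U^n$. Since $\phi$ is arbitrary, no hyperplane separates the latter pmf from that set. ∎

When the querier seeks $X$ itself, an explicit scheme suffices. Let $R_c$ be the add-noise QR in which each response equals each wrong symbol with probability $c$.

**Proposition 5.** *If $Y=X$ and $\eta\le1/k$, then*
$$\Pi(R_{\eta/(k-1)})\le\pi(\rho)\le\pi^*(\rho)\le\Pi(R_\eta).$$
*In particular, for $k=2$ all four quantities are equal.*

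*Proof:* See Appendix B. The case $k=2$ is the familiar robustness of maximum a posteriori (MAP) decoding to helpful changes. ∎

## IV. Independent Query Responses for Independent Answers

In this section, $A_1,\ldots,A_n$ are independent with pmfs $\nu_t$, and $\nu_t(b)\ge\alpha>0$ for all $t$ and $b$. The predicate $Y$ is arbitrary. The letter $C$ denotes constants that depend only on $\alpha$.

**Theorem 6.** *Let $0<\epsilon<1$.*

*(i) There is a set $J\subseteq[n]$, of size bounded in terms of $\alpha$, $\rho$ and $\epsilon$ alone, such that*
$$\pi_J(\rho)-\epsilon\le\pi(\rho)\le\pi_J(\rho).$$

*(ii) For $0<\delta\le\min\{1/2,1-\rho\}$, there is a set $J$ with $|J|\le\exp\big(C/(\delta\epsilon^2)\big)$ such that*
$$\pi_J(\rho+\delta)-\epsilon\le\pi(\rho)\le\pi_J(\rho).$$

The upper bounds were noted in Section II. The content of the theorem is that the remaining queries, however numerous, can all be answered at a total cost of $\epsilon$.

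### A. Choice of the Queries

Let $\mathbb E_J$ denote conditional expectation given $A_J$. On $\mathbb R^{\mathcal Y}$ we use the Euclidean norm and inner product. Put
$$p(a)=\big(P(Y=y|A=a)\big)_{y\in\mathcal Y},\qquad e(J)=\mathbb E\|\mathbb E_Jp\|^2\in[0,1].$$
Call $J$ *$(L,\epsilon)$-saturated* if, for every $J'$ with $|J'|\le L$,
$$e(J\cup J')-e(J)=\mathbb E\|\mathbb E_{J\cup J'}p-\mathbb E_Jp\|^2\le\epsilon^2.$$
Thus no further $L$ answers reveal much about $Y$, although all of them together may determine it.

For $G=(G_y)_y$ with $G_y:\mathcal Z^n\to[0,1]$, define
$$I_t(G)=\sum_y\sum_b\nu_t(b)\,\mathbb E\big|G_y(A^{t\to b})-G_y(A)\big|.$$
The next lemma is a vector-valued form of Friedgut's theorem [19].

**Lemma 7.** *If $\sum_tI_t(G)\le\Lambda$, then for every integer $d\ge1$ there is a set $J'$ with $|J'|\le\Lambda(36/\alpha)^d$ and $\mathbb E\|G-\mathbb E_{J'}G\|^2\le\Lambda/d$.*

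*Proof:* See Appendix C. ∎

### B. Achievability

**Proposition 8.** *Let $0<\delta\le\min\{1/2,1-\rho\}$ and $0<\epsilon<1$. Put*
$$\Lambda=\frac4{\alpha\delta},\qquad d=\lceil\Lambda/\epsilon^2\rceil,\qquad L(\delta,\epsilon)=\Lambda(36/\alpha)^d.$$
*If $J$ is $(L(\delta,\epsilon),\epsilon)$-saturated, then*
$$\pi(\rho)\ge\pi_J(\rho+\delta)-2\epsilon-\sqrt\kappa,\qquad\text{where }\kappa=\alpha^{-|J|}\Big(1-\frac{\alpha\delta}2\Big)^{n-|J|}.$$

*Proof:* Let $\rho'=\rho+\delta$. In (3), use the pmfs $\nu_t$ of the answers, and take
$$\beta=(1-\delta)\rho',\qquad\lambda_t=(1-\delta)(1-\rho')\,\mathbb 1(t\in J),\qquad\theta=\alpha\delta/2.$$
Then $\beta=\rho+\delta(1-\rho')\ge\rho$ and $\beta+\lambda_t\le1-\delta$. Let $\mathcal W$ consist of the QRs whose row $x$ is a finite mixture of the product pmfs $Q_\gamma(\cdot|f(x),u)$, with $0\le\gamma\le\theta$ and $u\in\mathcal Z^n$. This family is convex and compact. We first find a good member of $\mathcal W$, and then remove the mixing.

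*Step 1: Only the answers in $J$ matter.* Fix an estimator $g$. Using a common $u$ for all $y$ shows that $\sum_yM_\gamma g_y\le1$.

When $b\sim\nu_t$, the pair $(A,A^{t\to b})$ is exchangeable. So the absolute value in the definition of $I_t$ may be replaced by twice the positive part. By (4),
$$\int_0^\theta\sum_tI_t\big((M_\gamma g_y)_y\big)\,d\gamma\le2\sum_y\mathbb E\,(M_0g_y-M_\theta g_y)\le2.$$
Fix $\gamma\in(0,\theta)$ for which $G=(M_\gamma g_y)_y$ has $\sum_tI_t(G)\le2/\theta=\Lambda$. Choosing a minimizing $u$ for each $x$ gives a member of $\mathcal W$ with
$$\mathbb E\,g_Y(Z)=\mathbb E\langle p,G\rangle.$$

Take $J'$ from Lemma 7. We have $\|G\|\le1$ and $\mathbb E\|p-\mathbb E_Jp\|^2\le1$. The Cauchy–Schwarz inequality and saturation give
$$\mathbb E\langle p-\mathbb E_Jp,G\rangle=\mathbb E\langle p-\mathbb E_Jp,\,G-\mathbb E_{J'}G\rangle+\mathbb E\langle\mathbb E_{J\cup J'}p-\mathbb E_Jp,\,\mathbb E_{J'}G\rangle\le2\epsilon.\tag{8}$$

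*Step 2: Comparison with the queries in $J$.* Let $W_t$, $t\in J$, attain $\pi_J(\rho')$. Write $W_t(\cdot|x)$ as a mixture of the point mass at $f_t(x)$, with weight $\rho'$, and a pmf $\mu_{t,x}$.

Fix $x$ and put $y=h(x)$. Let $A'$ agree with $f(x)$ on $J$, and let $A'_t\sim\nu_t$ for $t\notin J$. Let $u_t\sim(\lambda_t\mu_{t,x}+\gamma\nu_t)/(\lambda_t+\gamma)$ for $t\in J$, and $u_t\sim\nu_t$ otherwise. All these draws are independent. If $Z'\sim Q_\gamma(\cdot|A',u)$, the definition of $M_\gamma$ gives
$$(\mathbb E_JG_y)(f(x))=\mathbb E\,G_y(A')\le\mathbb E\,g_y(Z').$$

The coordinates of $Z'$ are independent. Their pmfs are $(1-\delta)W_t(\cdot|x)+\delta\nu_t$ on $J$, and $\nu_t$ elsewhere. Hence a querier can generate $Z'$ from the outputs of $W_t$, $t\in J$, without knowing $x$. Averaging over $x$,
$$\mathbb E\langle\mathbb E_Jp,G\rangle=\mathbb E\langle p,\mathbb E_JG\rangle\le1-\pi_J(\rho').\tag{9}$$
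By (2), (8) and (9), some $\bar W\in\mathcal W$ has $\Pi(\bar W)\ge\pi_J(\rho')-2\epsilon$.

*Step 3: Removal of the mixing.* Let $\nu=\prod_t\nu_t$. We claim that, for all $x$, $z$, $u$ and $\gamma\in[0,\theta]$,
$$P_X(x)\,Q_\gamma(z|f(x),u)\le\kappa\,\nu(z).\tag{10}$$
Put $a=f(x)$, so that $P_X(x)\le\nu(a)$, and let $w_t$ be the $t$th factor in (3). It suffices to bound the ratios $\nu_t(a_t)w_t/\nu_t(z_t)$.

- For $t\in J$, the ratio is at most $1/\alpha$.
- For $t\notin J$ and $z_t=a_t$, it is at most $1-(1-\beta-\gamma)\alpha\le1-\alpha\delta/2$.
- For $t\notin J$ and $z_t\ne a_t$, it is at most $(1-\alpha)(\gamma/\alpha+1-\beta)\le1-\alpha$, because $\gamma/\alpha\le\delta/2\le\beta$.

This proves (10).

Independently for each $x$, select one component of the mixture $\bar W(\cdot|x)$ according to its weight. This yields a random independent $\rho$-QR $W$ with mean $\bar W$. In the rest of the proof, expectations refer to this selection. Put
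$$\xi_x(z)=P_X(x)W(z|x),\qquad\zeta_y(z)=\sum_{x:h(x)=y}\xi_x(z).$$
Then $1-\Pi(W)=\sum_z\max_y\zeta_y(z)$, and $\max_y\zeta_y\le\max_y\mathbb E\zeta_y+\|\zeta-\mathbb E\zeta\|$. By independence, (10) and the Cauchy–Schwarz inequality,
$$\Pi(\bar W)-\mathbb E\,\Pi(W)\le\sum_z\Big(\sum_x\operatorname{Var}\xi_x(z)\Big)^{1/2}\le\sum_z\Big(\kappa\,\nu(z)\sum_x\mathbb E\,\xi_x(z)\Big)^{1/2}\le\sqrt\kappa.$$
Some realization of $W$ therefore has the asserted privacy. ∎

*Proof of Theorem 6:* We use the standard energy increment argument. Put $\epsilon'=\epsilon/4$. For (i), let $\delta_J=\min\{1/2,\eta,\epsilon'/(|J|+1)\}$. For (ii), let $\delta_J=\delta$.

Start with $J=\emptyset$. While $J$ is not $(L(\delta_J,\epsilon'),\epsilon')$-saturated, adjoin a set $J'$ that witnesses this. Each step raises $e(J)$ by more than $\epsilon'^2$, so there are at most $1/\epsilon'^2$ steps. The final $J$ obeys the stated size bound.

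Apply Proposition 8 with $\delta_J$ and $\epsilon'$. If $\sqrt\kappa\le\epsilon'$, the lower bound follows, using (1) in case (i). Otherwise,
$$n\le|J|+\frac2{\alpha\delta_J}\Big(|J|\ln\frac1\alpha+2\ln\frac1{\epsilon'}\Big).$$
Then $[n]$ itself obeys a size bound of the stated form, and it satisfies both conclusions trivially. ∎

### C. Asymptotic Implications

Call $Y$ *symmetric* if the joint pmf of $(A,Y)$ is invariant under a transitive group of permutations of the answers. For identically distributed answers, examples are functions of the empirical pmf, cyclically invariant predicates, and properties of a graph whose edge indicators are the answers.

**Corollary 9.** *(i) Along a sequence of instances with a common $\alpha$, we have $\pi_\emptyset-\pi(\rho)\to0$ for every $\rho<1$ if and only if*
$$\max_{|J|\le K}\big(\pi_\emptyset-\pi_J(1)\big)\to0\quad\text{for every }K.$$

*(ii) If $Y$ is symmetric and $n\ge2$, then*
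$$\pi(\rho)\ge\pi_\emptyset-\frac C{\sqrt{(1-\rho)\ln n}}.$$

*Proof:* (i) Sufficiency follows from Theorem 6(i) and $\pi_J(\rho)\ge\pi_J(1)$. For necessity, (1) gives $\pi(\rho)\le\pi_J(1)+(1-\rho)|J|$, and $\rho$ may be taken arbitrarily close to $1$.

(ii) We use an observation of Galicza and Pete [22]. Let $p=\sum_{B\subseteq[n]}p^B$ be the orthogonal decomposition recalled in Appendix C. By symmetry, $\sum_{B\ni t}\mathbb E\|p^B\|^2/|B|$ does not depend on $t$. These $n$ numbers sum to at most $1$, so
$$e(J')-e(\emptyset)=\sum_{\emptyset\ne B\subseteq J'}\mathbb E\|p^B\|^2\le|J'|/n.\tag{11}$$

Take $\delta=\eta/2$ and $\epsilon^2=C_1/(\eta\ln n)$, where $C_1=(16/\alpha)\ln(72/\alpha)$. We may assume that $\epsilon<1$. In Proposition 8, we then have $d\le2\Lambda/\epsilon^2=\ln n/\ln(72/\alpha)$. Hence
$$L(\delta,\epsilon)/\epsilon^2\le d\,(36/\alpha)^d\le(72/\alpha)^d\le n.$$
By (11), the empty set is saturated. Also $\kappa\le e^{-\alpha\eta n/4}\le4/(\alpha\eta n)\le\epsilon^2$. Thus $\pi(\rho)\ge\pi_\emptyset-3\epsilon$. ∎

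## V. Inadequacy of Simpler Query Responses

In the following examples, $k=2$, $X=A$ and $\rho>1/2$.

### A. Add-Noise Responses

Let the answers be independent fair bits, with $n$ odd, and let $Y$ be their majority. Every binary channel with diagonal entries at least $\rho$ can be degraded to the binary symmetric channel with crossover probability $\eta$. Against any add-noise $\rho$-QR, the querier can do this and take a majority vote. By Sheppard's formula (see [20]), its error tends to a limit of at most $\sqrt{1-\rho}$. In contrast, $\pi(\rho)\to1/2$ by Corollary 9.

### B. Independent Responses at High Accuracy

Divide $n=w2^w$ independent fair bits into blocks of length $w$. Let $Y=1$ if some block consists of ones, and $Y=0$ otherwise. This is the tribes function (see [20]). It is symmetric, and $P(Y=0)=(1-2^{-w})^{2^w}\in[1/4,1/e]$, so $\pi_\emptyset\ge1/4$.

Let the querier evaluate the same function on the responses. Under an independent $\rho$-QR, a given block of ones is spoiled with probability at most $w\eta$. A block with $j\ge1$ zeros becomes all ones with probability at most $\eta^j$. Summing over blocks and averaging over the data,
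$$\pi(\rho)\le w\eta+(1+\eta)^w-1<1/16\qquad\text{if }w\eta\le1/40.$$
So Corollary 9(ii) has the correct threshold: a symmetric predicate may be exposed when $(1-\rho)\ln n$ is a small constant.

Moreover, (11) gives $\pi_J(1)\ge\pi_\emptyset-\sqrt{|J|/n}\ge1/8$ whenever $|J|\le n/64$. For $\epsilon=1/16$, the set in Theorem 6 may therefore need size $\exp(\Omega(1/(1-\rho)))$. This matches part (ii) with $\delta=1-\rho$.

### C. Independent Responses for Dependent Answers

Let $Y$ be a fair bit. Given $Y$, let $A$ consist of $N$ independent blocks of length $\ell$, each uniform over the words of parity $Y$. Assume that $\rho^\ell\le1/2$.

Under an independent $\rho$-QR and given the data, the blocks keep their parities independently, each with probability at least $(1+(2\rho-1)^\ell)/2$. By a majority vote and Hoeffding's inequality,
$$\pi(\rho)\le\exp\big(-N(2\rho-1)^{2\ell}/2\big),$$
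which tends to $0$ as $N\to\infty$.

A joint $\rho$-QR can instead draw $\mathcal E$ and, in each block that meets $\mathcal E$, flip the first such bit with probability $1/(2(1-\rho^\ell))$. The output is then uniform and independent of $Y$. Hence $\pi^*(\rho)=1/2$ for every $N$.

Dependence among the responses can thus turn total exposure into perfect privacy. The same scheme works at any accuracy below $1$ once $\ell$ is large, so the converse in Theorem 2 gives $\sigma(12/\eta)\to1/2$ as $\ell\to\infty$, uniformly in $N$. The lower bound in that theorem therefore fails for $\pi(\rho)$. Also, any $\ell-1$ answers are independent fair bits that are jointly independent of $Y$. So independence in Theorem 6 cannot be weakened to independence of any fixed order.

## VI. Discussion

Under a recoverability constraint, privacy is governed by the sensitivity of the estimators that predict the secret, regardless of the number of queries. For independent answers, this reduces the problem to boundedly many queries.

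Several points remain open. Theorem 2 determines $\pi^*(\rho)$ only up to a rescaling of the sensitivity and an additive error, and it is most informative for $\rho$ near $1$. Its converse covers sequential schemes, but we do not know whether they can attain its lower bound. For independent responses and dependent answers, we have no general characterization of predicate privacy; Section V-C shows that it would have to take a different form.

The size bound in Theorem 6(i) is of tower type, and we do not claim that the dependence on $\epsilon$ in either part is optimal. Finally, the schemes in Theorems 2 and 6 come from the minimax theorem and depend on $P_X$ and $h$. Efficient constructions would be of interest.

## Appendix A: Proof of Lemma 3

Let $S$ contain each pair $(t,b)$ with $b\ne a_t$ independently with probability $\eta$. For a set $B$ of such pairs, let $z(B)_t$ be the smallest $b$ with $(t,b)\in B$, or $a_t$ if there is none. Then $z(S)$ has the pmf of $A'$.

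We first show that
$$\mathbb E\,\psi_0(Z)\ge\mathbb E\min_{B\subseteq S}\psi_0(z(B)).\tag{12}$$
Let $\mathcal Z_t=\mathcal Z$ for $t\in\mathcal E$, and $\mathcal Z_t=\{a_t\}$ otherwise. The left side of (12) is at least the expected minimum of $\psi_0$ over $\prod_t\mathcal Z_t$. Following McDiarmid's method [21], replace the lists $\mathcal Z_t$ one at a time by $\{a_t\}\cup\{b:(t,b)\in S\}$, with $S$ independent of $\mathcal E$.

With all other lists fixed, let $b^*$ be a symbol in position $t$ that permits the smallest value of $\psi_0$. The old list offers $b^*$ with probability $\eta$, and otherwise only $a_t$. The new list always offers $a_t$, and offers $b^*$ with probability at least $\eta$. So the expected minimum does not increase. The product of the final lists is $\{z(B):B\subseteq S\}$, which proves (12).

Next, order all sets of pairs by increasing $\psi_0(z(B))$, breaking ties in a fixed way. Let $B^*$ be the first set contained in $S$. By (12), it suffices to show, for each possible value $B$ of $B^*$, that
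$$\mathbb E\big[\psi_{r_0}(z(S))\,\big|\,B^*=B\big]\le\psi_0(z(B)).\tag{13}$$
Condition on $B^*=B$ from now on. This event is preserved when an element of $S\setminus B$ is deleted from $S$.

For $0\le q\le1$, let $S_q$ consist of $B$ together with each element of $S\setminus B$ independently with probability $q$. Put $r(q)=-\ln(1-\eta q)$.

For $q<1$ and given $S_q$, the pmf of $S\supseteq S_q$ is proportional to
$$\mathbb 1(B^*=B)\Big(\frac{\eta(1-q)}{1-\eta}\Big)^{|S\setminus S_q|}.$$
By the deletion property, the conditional odds that a given $v\notin S_q$ belongs to $S$ are at most $\eta(1-q)/(1-\eta)$. Therefore
$$P(v\in S\mid S_q)\le\frac{\eta(1-q)}{1-\eta q}=(1-q)\,r'(q).$$

Adding $v=(t,b)$ to $S_q$ either leaves $z(S_q)$ unchanged or changes it to $z(S_q)^{t\to b}$. For a fixed function $\psi$, differentiation in the retention probability thus gives
$$\begin{aligned}\frac d{dq}\mathbb E\,\psi(z(S_q))&=\frac1{1-q}\sum_v\mathbb E\Big[\mathbb 1(v\in S\setminus S_q)\big(\psi(z(S_q\cup\{v\}))-\psi(z(S_q))\big)\Big]\\&\le r'(q)\,\mathbb E\,D^+\psi(z(S_q)).\end{aligned}$$
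By the chain rule and the hypothesis, the continuous function $q\mapsto\mathbb E\,\psi_{r(q)}(z(S_q))$ is nonincreasing on $[0,1]$. Its values at $1$ and $0$ are the left and right sides of (13). ∎

## Appendix B: Proof of Proposition 5

Only the last inequality needs proof. The MAP rule for $R_\eta$ maximizes
$$\ln P_X(x)+c\,|\{t:z_t=f_t(x)\}|,\qquad c=\ln\frac{1-(k-1)\eta}\eta\ge0,$$
with ties broken by a fixed order.

Fix $x$ and put $a=f(x)$. For a rival $x'$, let $m_t(x',b)=\mathbb 1(b=f_t(x'))-\mathbb 1(b=a_t)$. The event that $x'$ beats $x$ is increasing in $\sum_tm_t(x',z_t)$. As a function of $b$, $m_t(x',b)$ is least at $a_t$ and greatest at $f_t(x')$. Introduce a symbol $*$ with $m_t(x',*)=m_t(x',f_t(x'))$, and call a word *bad* if some rival beats $x$.

If a $\rho$-copy of $a$ is bad, then so is the word with $*$ on $\mathcal E$ and $a$ elsewhere. Replace the coordinates of this word one at a time by independent outputs of $R_\eta$. At step $t$, fix the other coordinates.

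- If the word is bad with $a_t$, it is bad with every symbol.
- If it is not bad with $*$, it is bad with no symbol.
- Otherwise it is bad with probability $\eta$ before the replacement. Some rival $x'$ with $f_t(x')\ne a_t$ wins when the symbol is $f_t(x')$, which has probability $\eta$ under $R_\eta$.

So the probability of a bad word never decreases. The rule thus errs with probability at most $\Pi(R_\eta)$ under every joint $\rho$-QR. ∎

## Appendix C: Proof of Lemma 7

Every function $F$ of the independent answers has an orthogonal decomposition $F=\sum_{B\subseteq[n]}F^B$ with $\mathbb E_JF=\sum_{B\subseteq J}F^B$. The General Hypercontractivity Theorem [20, Ch. 10], with exponent $4$, states that for real-valued $F$ and $\min_{t,b}\nu_t(b)\ge\alpha$,
$$\sum_B(\sqrt\alpha/3)^{|B|}\,\mathbb E(F^B)^2\le\big(\mathbb E|F|^{4/3}\big)^{3/2}.\tag{14}$$

Let $i_{y,t}$ be the term of $I_t(G)$ that belongs to $y$, and put
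$$F_{y,t}=G_y-\mathbb E_{[n]\setminus\{t\}}G_y=\sum_{B\ni t}G_y^B.$$
Since $0\le G_y\le1$, we have $\mathbb EF_{y,t}^2\le i_{y,t}/2$ and $\mathbb E|F_{y,t}|^{4/3}\le\mathbb E|F_{y,t}|\le i_{y,t}$.

The set $J'=\{t:I_t(G)\ge(\alpha/36)^d\}$ has the stated size. Split the sets $B\not\subseteq J'$ according to whether $|B|>d$, and apply (14) to the smaller ones. This gives
$$\mathbb E\|G-\mathbb E_{J'}G\|^2\le\frac1d\sum_{y,t}\mathbb EF_{y,t}^2+\Big(\frac3{\sqrt\alpha}\Big)^d\sum_{t\notin J'}\sum_yi_{y,t}^{3/2}\le\frac\Lambda{2d}+2^{-d}\Lambda\le\frac\Lambda d.\qquad∎$$
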